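\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\bW}{\mathbf W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\prop}[1]{\medskip\noindent{\bf Proposition #1.}}
\newcommand{\pf}{\medskip\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{\bf Closed-form quantization of all oscillator Lie bialgebras
and their universal $R$--matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
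\maketitle

\begin{abstract}
Every Lie bialgebra structure on the oscillator algebra $h_{2n+2}$ is
quantized in closed form, both as an enveloping algebra and as a group. The
number of modes is arbitrary, and the frequency matrix is only required to be
invertible. A closed-form universal $R$--matrix is obtained for every
quasitriangular classical $r$--matrix, that is, in all the cases where one can
exist.
\end{abstract}

\section{Introduction}

Hopf algebra deformations of the oscillator algebra are among the simplest
non-semisimple quantum groups, and their $R$--matrices lead to braid group
representations and link invariants \cite{CGST,GS}. The first order of such a
deformation is a Lie bialgebra. Conversely, Etingof and Kazhdan \cite{EK}
proved that every Lie bialgebra can be quantized, with a universal $R$--matrix
if it is quasitriangular. Their construction goes through a Drinfeld
associator and does not supply closed formulas.

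Ballesteros and Herranz \cite{BH} found all the coboundary Lie bialgebras of
the one-mode algebra $h_4$ and a coproduct for each of them. They obtained the
commutation rules, the quantum group and the universal $R$--matrix in three
cases. Our purpose is to solve the whole problem, for any number of modes. By
a {\em closed form} we mean a finite expression built from matrix
exponentials, logarithms and integrals over an interval.

\medskip\noindent{\bf Theorem.} {\em Let $h_{2n+2}$ be an oscillator algebra
with $n\ge1$ modes and any invertible frequency matrix, over a field of
characteristic zero.
\begin{itemize}
\item[(a)] Every Lie bialgebra structure on $h_{2n+2}$, coboundary or not, is
quantized in closed form by Propositions 3--5.
\item[(b)] Every Poisson--Lie structure on the oscillator group is quantized
in closed form by Proposition 6.
\item[(c)] Every quasitriangular $r$--matrix on $h_{2n+2}$ is the first order
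term of a universal $R$--matrix $F_{21}R_0F^{-1}$. Here $R_0$ is the Gaussian
(\ref{R0}), and $F$ is one of the twists (\ref{Fb}), (\ref{Fa}) of the Hopf
algebra of Proposition 3.
\end{itemize}}

Section 2 fixes the notation. In section 3 we reduce the classical data to two
types. These are quantized in section 4, which ends with the formulas for one
mode. The properties of $R_0$ are proved in Appendix A.

As far as we know, the earlier explicit results concern particular families.
For $h_4$ all Lie bialgebras are coboundaries \cite{BH2}. Further
quantizations were obtained by contraction from $gl(2)$ \cite{BHP,BHP2}, and
Abdesselam \cite{Ab} combined the standard and non-standard deformations. The
double of the Jordanian Borel algebra, whose $R$--matrix is known
\cite{BuH,Og,Vl}, is also a quantum $h_4$ (see section 4.5). For several
modes, there are quantum Heisenberg groups \cite{SZ} and $R$--matrices for the
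standard one-parameter deformation \cite{BGST,Ka}. Boucetta and Medina
\cite{BM} described the real oscillator Lie bialgebras with generic
frequencies, without quantizing them.

We use the coproducts of Lyakhovsky and Mudrov \cite{LM}, cocycle
bicrossproducts \cite{Maj,Mas} and the Jordanian twist \cite{Og}. The
construction of $R_0$ follows the idea of Weinstein and Xu \cite{WX} that an
$R$--matrix quantizes a canonical transformation.

\section{Classical oscillator algebras and groups}

Let $\FF$ be a field of characteristic zero. The oscillator algebra
$\g=h_{2n+2}$ has a basis formed by $N$, $M$ and the entries of a column
$X=(X^1,\dots,X^{2n})^T$, with
\begin{equation}
[N,X]=DX,\qquad [X,X^T]=\omega M,\qquad [M,\cdot\,]=0 .
\end{equation}
Here $[X,X^T]$ is the matrix with entries $[X^i,X^j]$. The matrices $\omega$
and $D$ are invertible, and
\begin{equation}\label{Dw}
\omega^T=-\omega,\qquad D\omega+\omega D^T=0 .
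\end{equation}
Thus $\omega^{-1}D$ and $D^{-1}\omega$ are symmetric. The frequency matrix $D$
may have repeated or resonant eigenvalues and need not be diagonalizable. For
$h_4$ one takes $X=(A_+,A_-)^T$, $D=\diag(1,-1)$ and $[A_-,A_+]=M$.

Let $V$ be the span of the $X^i$. We identify $v\in V$ with its column of
coordinates, and write $[v,w]=\omega(v,w)M$ and $\cD v=[N,v]$. Contraction
with $\omega(v,\cdot)$ on the exterior algebra of $V$ is denoted by $\iota_v$.
The subscripts $1,2,3$ indicate tensor factors, $\sigma$ is the flip, and
$x\wedge y=x\otimes y-y\otimes x$. A dot denotes the adjoint action on
tensors.

If the elements of the (formal) oscillator group are written as
$\exp(\hat mM+\hat x^TX)\exp(\hat nN)$, the group law is
\begin{equation}\label{law}
\begin{gathered}
\Delta\hat n=\hat n_1+\hat n_2,\qquad
\Delta\hat x=\hat x_1+e^{\hat n_1D^T}\hat x_2,\\
\Delta\hat m=\hat m_1+\hat m_2+\tfrac12\,\hat x_1^T\omega\,e^{\hat n_1D^T}\hat x_2 .
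\end{gathered}
\end{equation}

\section{Oscillator Lie bialgebras}

A Lie bialgebra structure is a map $\delta:\g\to\Lambda^2\g$ such that
$\delta([x,y])=x\cdot\delta(y)-y\cdot\delta(x)$ and $\delta^2=0$, where
$\delta$ is extended to an odd derivation of $\Lambda\g$. For
$r\in\g\otimes\g$ we put $\partial r(x)=x\cdot r$. We call $r$ {\em
quasitriangular} if $r+\sigma r$ is invariant and $r$ solves the classical
Yang--Baxter equation. This includes the triangular case. Then
$\delta=\partial r$ is a Lie bialgebra structure, and the Yang--Baxter
equation can be written in either of the forms
\begin{equation}\label{cybe}
(\delta\otimes\id)r=[r_{13},r_{23}],\qquad
(\id\otimes\delta)r=[r_{13},r_{12}].
\end{equation}
Lie bialgebra structures correspond bijectively to Poisson--Lie structures on
the group \cite{Dr}. The right-translated Poisson bivector is computed from
\begin{equation}\label{Pi}
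\Pi(e^x)=\int_0^1e^{t\ad x}\,\delta(x)\,dt,\qquad
\Pi(gg')=\Pi(g)+\mathrm{Ad}_g\Pi(g').
\end{equation}

We need the following preparatory statement; compare \cite{BH,BH2} for $n=1$
and \cite{BM} for generic frequencies.

\prop{1} {\em Every Lie bialgebra structure on $\g$ has the form
$\delta=\delta_L+\partial(N\wedge a+M\wedge b)$ with $a,b\in V$, where
\begin{gather}
\delta_L(M)=0,\qquad \delta_L(X)=M\wedge LX,\qquad
\delta_L(N)=s:=X_1^TSX_2,\\
S^T=-S,\qquad [L,D]=\omega S.\label{LD}
\end{gather}
Let $\cL$ be the operator $X\mapsto LX$ on $V$. If $a\ne0$ (type I), then
$\cD a=\lambda a$ for some $\lambda\neq0$, $\cL a=0$ and $s\wedge a=0$. If
$a=0$ (type II), then}
\begin{equation}\label{LS}
L^TS+SL=0 .
\end{equation}

\pf An element of $\Lambda^2\g$ can be written as
$N\wedge x+M\wedge y+\theta\,N\wedge M+X_1^TSX_2$, with $x,y\in V$ and $S$
skew. We have
\[
X\cdot(\theta\,N\wedge M+X_1^TSX_2)=M\wedge(\theta D+\omega S)X .
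\]
If the element is invariant, the action of $N$ gives $x=y=0$. Then $\theta=0$
and $S=0$, since $\omega^{-1}D$ is symmetric. As $\delta(M)$ is invariant, it
vanishes.

Subtract a suitable $\partial(N\wedge a+M\wedge b)$ from $\delta$ to get a
cocycle $\delta'$ with
\[
\delta'(N)=\theta\,N\wedge M+s,\qquad
\delta'(v)=N\wedge\varphi v+f(v)\,N\wedge M+\psi(v)+M\wedge\cL v ,
\]
where $\psi(v)\in\Lambda^2V$. The cocycle identity for $(N,v)$ gives
$\varphi\cD=\cD\varphi$, $f=0$ and $[L,D]=\theta D+\omega S$. Multiplying the
last equation by $D^{-1}$ and taking traces gives $\theta=0$. The cocycle
identity for $(v,w)$ says that
\[
-\cD v\wedge\varphi w+\omega(v,\varphi w)\,N\wedge M+M\wedge\iota_v\psi(w)
\]
is symmetric in $v,w$. So $\iota_u\iota_v\psi(w)$ is symmetric in $v,w$ and
skew in $u,v$, which forces $\psi=0$. By the second term, $\varphi$ is
skew-adjoint for $\omega$. By the first, $\varphi\cD^{-1}$ annihilates
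$\Lambda^2V$, and in particular the bivector inverse to $\omega$, so it is
skew-adjoint too. It is also self-adjoint, being a product of two commuting
skew-adjoint maps. Hence $\varphi=0$ and $\delta'=\delta_L$.

If $a=0$, the equation $\delta^2(N)=0$ is (\ref{LS}). In general
\begin{equation}\label{dI}
\delta(v)=M\wedge\cL v+a\wedge\cD v+\omega(v,a)\,N\wedge M,\qquad
\delta(N)=s+N\wedge\cD a+M\wedge\cD b .
\end{equation}
Relation (\ref{LD}) means $[\cD,\cL]v=\iota_vs$, and so
\begin{align*}
\delta^2(v)={}&M\wedge\bigl(\iota_v(s\wedge a)-\cD v\wedge\cL a\bigr)
-\cD v\wedge\cD a\wedge a\\
&-N\wedge M\wedge\bigl(\omega(\cD v,a)\,a+\omega(v,a)\,\cD a\bigr).
\end{align*}
Let $a\ne0$. The last term gives $\cD a=\lambda a$. Applying $\iota_v$ to the
coefficient of $M$ in the first term gives
$\omega(v,\cD v)\,\cL a=\omega(v,\cL a)\,\cD v$. If $\cL a\neq0$, this would
imply that $\cD$ has rank one. Thus $\cL a=0$, and then $s\wedge a=0$. \eop

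For type I, write $s=a\wedge c$ and let $\fa=\langle a,M\rangle$. This is an
abelian ideal. By (\ref{dI}), $\delta(\fa)=0$ and
$\delta(\g)\subset\fa\wedge\g$. Therefore $\fa^\perp$ is an abelian ideal of
$\g^*$ which contains $[\g^*,\g^*]$.

Choose $\zeta\in\g^*$ with $\zeta(a)=1$ and $\zeta(M)=0$. On
$\fa^\perp=(\g/\fa)^*$ the map $\ad\zeta$ is the transpose of
$v\mapsto\cD v$, $N\mapsto c-\lambda N$, which is invertible. So
$\fc=\ker\ad\zeta$ is a complement of $\fa^\perp$. It is two-dimensional and
contains $\zeta$, hence it is abelian. With $\fp=\fc^\perp$ we obtain
\begin{equation}\label{split}
\g=\fa\oplus\fp,\qquad \delta(\fa)=0,\qquad\delta(\fp)\subset\fa\wedge\fp .
\end{equation}

We now turn to the $r$--matrices. Consider
\begin{equation}\label{r0}
r_0=p\,N\otimes M+q\,M\otimes N+\mu\,M\otimes M+X_1^TKX_2,\qquad
\omega(K+K^T)=(p+q)D .
\end{equation}
Its coboundary is $\delta_L$, with
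\begin{equation}\label{LK}
L=\omega K-qD=pD-\omega K^T,\qquad S=D^TK+KD .
\end{equation}
Since $\omega K=L+qD$ and $\omega L^T=(L-(p-q)D)\,\omega$, we have
\begin{equation}\label{ric}
\omega(L^TK-qKD)=\omega(KL+pD^TK)=L^2-(p-q)DL-pqD^2 .
\end{equation}
We call $r_0$ {\em admissible} if (\ref{LS}) holds and (\ref{ric}) vanishes.
In that case
\begin{equation}\label{adm}
L^TK=qKD,\quad KL=-pD^TK,\quad K\omega K^T=pS,\quad K^T\omega K=-qS,
\end{equation}
where the last two equations follow from the first two and (\ref{LK}).

\prop{2} {\em A quasitriangular $r$ of type II equals $r_0+M\wedge b$ with
$r_0$ admissible. A quasitriangular $r$ of type I is mapped by an automorphism
of $\g$ to $r_0+N\wedge a$ with $r_0$ admissible. In the latter case there is
an isotropic subspace $V_0\subset V$ such that}
\begin{equation}\label{V0}
\cD V_0=V_0,\quad \cL V_0=0,\quad \cD a=\lambda a,\quad s=a\wedge c,\quad
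a,c\in V_0 .
\end{equation}

\pf Invariance under $N$ excludes terms in $N\otimes V$ and $M\otimes V$ from
$r+\sigma r$. Invariance under $X$ excludes $N\otimes N$ and gives the
condition in (\ref{r0}). Hence $r=r_0+N\wedge a+M\wedge b$. If $a=0$, the
component of the first equation (\ref{cybe}) in $M\otimes V\otimes V$ is
$L^TK=qKD$. Together with Proposition 1, this shows that $r_0$ is admissible.

Let $a\ne0$. By (\ref{cybe}), the map $r_-(\phi)=(\id\otimes\phi)r$ is an
antihomomorphism $\g^*\to\g$. Moreover $r_-(\zeta)\in N+V+\FF M$. As $\cD$ is
invertible, this element is mapped to $N$ by some $e^{\ad w}$, $w\in V$,
followed by a shift $N\mapsto N+tM$. These automorphisms change neither the
parameter $a$ nor the conditions imposed on $\zeta$. So we may assume that
$r_-(\zeta)=N$.

Then $r_-(\fc)$ commutes with $N$ and lies in $\langle N,M\rangle$. The space
$V_0=r_-(\fa^\perp)$ is an abelian subalgebra with $[N,V_0]=V_0$, so it is an
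isotropic subspace of $V$. Expanding the second factor of $r$ along
$\FF a\oplus\FF M\oplus\fp$ gives
\[
r\in N\otimes a+\langle N,M\rangle\otimes M+V_0\otimes\g .
\]
It follows that $q=0$, $b=0$, $a\in V_0$ and $X_1^TKX_2\in V_0\otimes V$.

For $v\in V_0$ the tensor $M\wedge\cL v=v\cdot r_0$ lies in $V\otimes M$, so
$\cL v=0$. Thus $L^TK=0$, and (\ref{ric}) vanishes. Finally
$s=N\cdot r_0\in V_0\otimes V$ is skew, so it lies in $\Lambda^2V_0$. This
proves (\ref{LS}), and $s\wedge a=0$ gives $s=a\wedge c$ with $c\in V_0$. \eop

\section{Quantization}

A quantization of $(\g,\delta)$ is a topologically free Hopf algebra over
$\FF[[z]]$ which reduces to $U(\g)$ modulo $z$ and satisfies
$\Delta-\sigma\Delta=z\delta+O(z^2)$ on $\g$. Our counits vanish on the
generators. We omit the antipode, which exists for every bialgebra deformation
of a Hopf algebra. A universal $R$--matrix is an element $R=1+zr+O(z^2)$ with
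\begin{equation}\label{qt}
R\Delta R^{-1}=\sigma\Delta,\qquad(\Delta\otimes\id)R=R_{13}R_{23},\qquad
(\id\otimes\Delta)R=R_{13}R_{12}.
\end{equation}
These relations imply the quantum Yang--Baxter equation. They also force $r$
to be quasitriangular with $\partial r=\delta$ \cite{Dr}, so the hypothesis in
part (c) of the Theorem is necessary.

A twist is a counital element $F=1+zf+O(z^2)$ such that
$F_{12}(\Delta\otimes\id)F=F_{23}(\id\otimes\Delta)F$. It yields a Hopf
algebra with coproduct $F\Delta F^{-1}$, and it transforms a universal
$R$--matrix $R$ into $F_{21}RF^{-1}$ \cite{Maj}. At first order it adds
$\sigma f-f$ to $r$ and $\partial(\sigma f-f)$ to $\delta$.

\subsection{Type II: the algebras $U_L$}

We define the matrix functions
\begin{equation}
E(t)=e^{ztL},\qquad W(t)=\int_0^tE(t')\,\omega\,E(t')^T\,dt',\qquad
\tilde D(t)=D+\frac z2\,W(t)S ,
\end{equation}
and write $E_i=E(M_i)$, and likewise for other functions of one variable. The
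next statement allows singular matrices and an extra column $\ell$, because it
will also be applied to $\g^*$.

\prop{3} {\em Let $\omega,D,L,S$ be square matrices, not necessarily
invertible, which satisfy (\ref{Dw}), (\ref{LD}) and (\ref{LS}). Let $\ell$ be
any column. The commutation rules
\begin{equation}\label{com}
[M,\cdot\,]=0,\qquad[X,X^T]=W(M),\qquad
[N,X]=\tilde D(M)X+\int_0^ME(t)\ell\,dt
\end{equation}
and the coproduct
\begin{equation}\label{cop}
\Delta M=M_1+M_2,\quad\Delta X=X_1+E_1X_2,\quad
\Delta N=N_1+N_2+\frac z2\,X_1^TSE_1X_2
\end{equation}
define a quantization of $\delta_L$ on the Lie algebra with
$[X,X^T]=\omega M$ and $[N,X]=DX+\ell M$. For $\ell=0$ we denote it by $U_L$.}

\pf We use the identities
\begin{gather}
W(t+t')=W(t)+E(t)W(t')E(t)^T,\qquad E^TSE=S,\label{i1}\\
EDE^{-1}=D+zWS,\qquad DW+WD^T+zWSW=0.\label{i2}
\end{gather}
The first two follow from the definitions and (\ref{LS}). The last two hold
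at $t=0$. The derivative of $EDE^{-1}$ is $zE\omega SE^{-1}=zW'S$, which
proves the third. The derivative of the left side of the fourth is then
\[
(D+zWS)W'+W'(D+zWS)^T=E(D\omega+\omega D^T)E^T=0 .
\]

The fourth identity says that $\tilde DW+W\tilde D^T=0$. Hence the last rule
in (\ref{com}) defines a derivation of the Heisenberg-type algebra generated
by $X$ over $\FF[M][[z]]$. Our algebra is the corresponding Ore extension, so
the ordered monomials form a topological basis.

Coassociativity and the relation $[\Delta X,\Delta X^T]=W(M_1+M_2)$ follow
from (\ref{i1}). Next,
\begin{align*}
[\Delta N,\Delta X]={}&\Bigl(\tilde D_1+\frac z2E_1W_2E_1^TS\Bigr)X_1
+\Bigl(E_1\tilde D_2-\frac z2W_1SE_1\Bigr)X_2\\
&+\int_0^{M_1+M_2}E(t)\ell\,dt .
\end{align*}
By (\ref{i1}), the first coefficient is $\tilde D(M_1+M_2)$. Using also
$E_1D=(D+zW_1S)E_1$, the second is $\tilde D(M_1+M_2)E_1$. So $\Delta$ is an
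algebra map. Its first order is $\delta_L$. \eop

The remaining parameter $b$ is introduced by a twist. This completes part (a)
of the Theorem for type II.

\prop{4} {\em Let $b\in V$ and $\gamma(t)=\int_0^tE(t')^Tb\,dt'$. The element
\begin{equation}\label{Fb}
F_b=\exp\Bigl\{-z\,\gamma_1^TX_2
+\frac{z^2}2\int_0^{M_1}\gamma(t)^TW_2\,\gamma'(t)\,dt\Bigr\}
\end{equation}
is a twist of $U_L$. The twisted algebra quantizes
$\delta_L+\partial(M\wedge b)$.}

\pf Call $\phi(M_1,M_2)$ the central term of the exponent. We have
$\gamma(t+t')=\gamma(t')+E(t')^T\gamma(t)$, so the terms linear in $X$ agree
in the exponents of the two sides of the twist equation. The two factors on
the left commute. On the right, the commutator of the two exponents is the
central element $z^2\gamma_2^TW_3E_2^T\gamma_1$. It remains to show that
\begin{multline*}
\bigl(\phi(M_1+M_2,M_3)-\phi(M_2,M_3)\bigr)\\
-\bigl(\phi(M_1,M_2+M_3)-\phi(M_1,M_2)\bigr)
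=\frac{z^2}2\,\gamma_2^TW_3E_2^T\gamma_1 .
\end{multline*}
The first bracket is
$\frac{z^2}2\int_0^{M_1}(\gamma_2+E_2^T\gamma(t))^TW_3E_2^T\gamma'(t)\,dt$. By
(\ref{i1}), the second is the same integral without the summand $\gamma_2$.
This proves the identity. Finally, $F_b$ is counital and $f=-M\otimes b$. \eop

\subsection{Type I: bicrossproducts}

By (\ref{split}), a type I cocommutator has the Lyakhovsky--Mudrov form. The
commutation rules are supplied by the following coordinate version of the
cocycle bicrossproduct construction \cite{Maj,Mas}.

Let $(\fl,\delta)$ be a finite-dimensional Lie bialgebra with an abelian ideal
$\fa$ such that
\begin{equation}\label{ext}
\delta(\fa)\subset\Lambda^2\fa,\qquad\delta(\fl)\subset\fa\wedge\fl .
\end{equation}
Take a basis $H=(H^i)$ of $\fa$ and a basis $Y=(Y^j)$ of a complement. The
brackets are $[Y,H^i]=\tau^i(H)$ and $[Y,Y^T]=C(Y)+w(H)$, with $\tau^i$, $C$,
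$w$ linear. We regard $(Y,H)$ as the coordinates of the element
$\exp(\sum_jY^jY_j^*)\prod_i\exp(H^iH_i^*)$ of the formal Poisson--Lie group
with Lie algebra $\fl^*$.

\prop{5} {\em In the Poisson brackets of these coordinates and in the group
law, replace $(Y,H)$ by $(zY,zH)$ and divide by $z$. The resulting
expressions, read as commutators and coproducts, define a quantization of
$(\fl,\delta)$.

If $\delta(H)=0$ and $\delta(Y)=\sum_iH^i\wedge T_iY$, put
$\cE(t)=\exp(zt\sum_iH^iT_i)$. Then the quantization is}
\begin{equation}\label{LM}
\begin{gathered}
\Delta H=H_1+H_2,\qquad\Delta Y=Y_1+\cE(1)_1Y_2,\qquad[H^i,H^j]=0,\\
[Y,H^i]=\int_0^1\cE(t)\,\tau^i(H)\,dt,\qquad
[Y,Y^T]=C(Y)+\int_0^1\cE(t)\,w(H)\,\cE(t)^T\,dt .
\end{gathered}
\end{equation}

\pf By (\ref{ext}), the subgroup $\exp\fa^\perp=\{H=0\}$ is normal and
abelian. Hence, in the group law, $\Delta H$ depends only on $H_1,H_2$, and
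\[
\Delta Y=Y_1+A(H_1)Y_2+\chi(H_1,H_2),
\]
where $A$ is the adjoint action on $\fa^\perp$.

Since $\fa$ is abelian, the quotient group has zero Poisson structure, that
is, $\{H^i,H^j\}=0$. Since $\fa$ is an ideal, $\exp\fa^\perp$ is a Poisson
subgroup, with the linear bracket $C(Y)$. Multiplication
$(y,(Y,H))\mapsto(y+Y,H)$ by this subgroup is a Poisson map. Therefore
$\tilde\tau^i=\{Y,H^i\}$ and $\tilde w=\{Y,Y^T\}-C(Y)$ are functions of $H$
alone.

After rescaling, the commutation rules thus present a crossed product of
$\FF[H][[z]]$ by $U(\fl/\fa)$. Its action and cocycle conditions are the
Jacobi identities of the Poisson bracket, so the ordered monomials form a
topological basis.

Consider the expressions $\phi(H_1,H_2)+k^TY_1+\psi(H_1)^TY_2$ with $k$
constant. They have no ordering ambiguity. They form a Lie algebra on which
the commutator equals the rescaled Poisson bracket, and they include
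$\Delta Y$ and all functions of $\Delta H$. Since multiplication in the group
is Poisson and associative, $\Delta$ is a coassociative algebra map. The
skew part of its first order is dual to the bracket of $\fl^*$, so it is
$\delta$.

In the special case the $H^*_i$ commute. Then $\chi=0$,
$\Delta H=H_1+H_2$ and $A(H)=\exp(\sum H^iT_i)$. At $Y_1=Y_2=0$, the Poisson
property of the multiplication reads
\begin{align*}
\tilde\tau^i(H_1+H_2)&=\tilde\tau^i(H_1)+A(H_1)\tilde\tau^i(H_2),\\
\tilde w(H_1+H_2)&=\tilde w(H_1)+A(H_1)\tilde w(H_2)A(H_1)^T .
\end{align*}
The linear parts of $\tilde\tau^i$ and $\tilde w$ are $\tau^i$ and $w$.
Integrating along the ray $tH$ gives (\ref{LM}). \eop

For a type I oscillator bialgebra, take $H=(a,M)$ and let $Y$ be a basis of
$\fp$. Then (\ref{LM}) applies, and part (a) of the Theorem is proved.

\subsection{Quantum oscillator groups}

\prop{6} {\em For type II, put
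$\Sigma=\int_0^{\hat n}e^{tD^T}Se^{tD}dt$. The Poisson--Lie group is quantized
by the coproduct (\ref{law}) and the commutation rules
\begin{equation}\label{grp}
[\hat n,\cdot\,]=0,\quad[\hat x,\hat x^T]=z\Sigma,\quad
[\hat m,\hat x]=z\bigl(L^T+\tfrac12\Sigma\,\omega\bigr)\hat x
+z\bigl(e^{\hat nD^T}-1\bigr)b .
\end{equation}
For type I, use a basis of $V$ containing $a$, and write the group elements as
ordered products of one-parameter subgroups with the factors of $M$ and $a$ on
the left. The quantization is given by the classical group law and by
$[\cdot\,,\cdot]=z\{\cdot\,,\cdot\}$ on these coordinates, with the brackets
(\ref{Pi}).}

\pf For type II, the dual Lie bialgebra $\g^*$ has the form considered in
Proposition 3, with
\[
(M,X,N;\,\omega,D,L,S,\ell)\ \longrightarrow\
(N^*,X^*,M^*;\,S,L^T,D^T,\omega,D^Tb).
\]
This substitution exchanges the conditions $D\omega+\omega D^T=0$ and
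(\ref{LS}), and it transposes (\ref{LD}). For type I, $\g^*$ satisfies
(\ref{ext}) with the abelian ideal $\fa^\perp$, because $\fa$ is an abelian
ideal of $\g$. So Proposition 5 applies.

In both cases, multiply the generators of the quantization of $\g^*$ by $z$.
This gives the stated formulas. Modulo $z$ they describe the oscillator group,
with a multiplicative Poisson bracket whose linear part is the bracket of
$\g^*$. This is the Poisson--Lie structure of $\delta$. \eop

\subsection{Universal $R$--matrices}

Let $r_0$ be admissible, and put $P(t)=e^{zptD}$, $Q(t)=e^{zqtD}$. Let $Z$ be
the column formed by $X_1$ and $X_2$, let $\bW=\diag(W_1,W_2)$, and define
\begin{equation}\label{Phi}
\Phi=\begin{pmatrix}E_1P_2E_1^{-1}&1-E_1Q_1\\[2pt]
(E_2-P_2)E_1^{-1}&Q_1\end{pmatrix}.
\end{equation}

\prop{7} {\em The matrix
\begin{equation}\label{G}
G=\bW^{-1}\bigl(z\diag(pM_2\tilde D_1,\;qM_1\tilde D_2)-\log\Phi\bigr)
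\end{equation}
is symmetric and has entries in $z\FF[M_1,M_2][[z]]$. The element
\begin{equation}\label{R0}
R_0=\exp\bigl\{z(pN_1M_2+qM_1N_2+\mu M_1M_2)+\tfrac12Z^TGZ\bigr\}
\end{equation}
is a universal $R$--matrix for $U_L$, and $R_0=1+zr_0+O(z^2)$. If $S=0$, it
factorizes as}
\begin{equation}\label{fact}
R_0=e^{z\mu M\otimes M}\,e^{zpN\otimes M}\,e^{zX_1^TKX_2}\,e^{zqM\otimes N}.
\end{equation}

The proof is in Appendix A. By Propositions 2 and 4, the elements
$(F_b)_{21}R_0F_b^{-1}$ quantize all quasitriangular $r$--matrices of type II.

The case $S\ne0$ already occurs for two modes of equal frequency. Take
$D^2=1$ and $p=q=1$. Let $\cL$ be $+1$ on a symplectic plane which is not
$\cD$-invariant, and $-1$ on its $\omega$-orthogonal plane. Then
$K=\omega^{-1}(L+D)$ gives an admissible $r_0$ with $[L,D]\neq0$.

For type I we have to add $N\wedge a$. When $s\neq0$ the generator $N$ is not
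primitive, and the Jordanian twist needs a correction.

\prop{8} {\em Let $r_0$ be admissible and let $V_0$ be an isotropic subspace
satisfying (\ref{V0}). Put $\tilde N=N-\frac z2ac$ and
$\rho=\lambda^{-1}\log(1-z\lambda a)$. Then
\begin{equation}\label{Fa}
F_a=\exp\{\tilde N\otimes\rho\}\,
\exp\Bigl\{\int_0^{\rho_2}\frac{e^{\lambda(\rho_2-t)}-1}{\lambda}\,
(e^{-t\cD}c)_1\,dt\Bigr\}
\end{equation}
is a twist of $U_L$, and
$(F_a)_{21}R_0F_a^{-1}=1+z(r_0+N\wedge a)+O(z^2)$.}

\pf For $v,v'\in V_0$ we have $v^TE=v^T$, and hence $v^TWv'=0$. The columns of
$S$ belong to $V_0$. Therefore, in $U_L$, the elements of $V_0$ commute and
are primitive, $[\tilde N,v]=\cD v$, and
$\Delta N=N_1+N_2+\frac z2\,a\wedge c$. The last formula gives
\begin{equation}\label{Nt}
\Delta\tilde N=\tilde N_1+\tilde N_2-z\,c\otimes a .
\end{equation}
So it suffices to work in $U(\FF\tilde N\ltimes V_0)[[z]]$ with this
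coproduct.

Adjoin a new primitive generator $w$ which commutes with $V_0$, and put
$[\tilde N,w]=\cD w:=c-\lambda w$. Let $\Delta_0$ be the undeformed coproduct
of the enlarged enveloping algebra. The element $T=e^{-zw\otimes a}$ is an
abelian twist, and $T^{-1}\Delta_0T$ extends $\Delta$ by (\ref{Nt}).

Since $[\tilde N-w,a]=\lambda a$, the element
$J=\exp\{(\tilde N-w)\otimes\rho\}$ is the Jordanian twist for $\Delta_0$.
Indeed, $J\Delta_0(a)J^{-1}=a\otimes e^{\lambda\rho}+1\otimes a$, so $\rho$ is
primitive for $J\Delta_0J^{-1}$. Hence both sides of the twist equation equal
$J_{12}J_{13}J_{23}$. It follows that $JT$ is a twist for $\Delta$.

Using $-za=\int_0^\rho e^{\lambda t}dt$, we find
\[
JT=\exp\{\tilde N\otimes\rho\}\,
\exp\Bigl\{\int_0^{\rho_2}\bigl((e^{\lambda t}-e^{-t\cD})w\bigr)_1dt\Bigr\}.
\]
Because $(\cD+\lambda)w=c$, we have
$(e^{\lambda t}-e^{-t\cD})w=\int_0^te^{\lambda(t-t')}e^{-t'\cD}c\,dt'$. Thus
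$w$ drops out, and interchanging the two integrals gives $JT=F_a$. Finally,
$f=-N\otimes a$. \eop

In view of Proposition 2, this completes the proof of the Theorem.

\subsection{One mode}

For $n=1$ the matrix $\omega S$ is scalar and traceless, so $S=0$ and
(\ref{fact}) applies. We use the parameters of \cite{BH}:
\[
r=\alpha_+N\wedge A_++\alpha_-N\wedge A_-+\vartheta N\wedge M
+\xi A_+\wedge A_-+\beta_+A_+\wedge M+\beta_-A_-\wedge M .
\]
The cocommutator does not change if we add a multiple of the invariant tensor
$\eta=N\otimes M+M\otimes N-A_+\otimes A_--A_-\otimes A_+$.

\medskip\noindent{\bf Type II} ($\alpha_\pm=0$). Here
$L=\diag(\xi+\vartheta,\xi-\vartheta)$ and $b=-\beta_+A_+-\beta_-A_-$. The
only deformed commutator is $[A_-,A_+]=(e^{2z\xi M}-1)/(2z\xi)$. For all
values of the four parameters, $r+\xi\eta$ is quantized by
\begin{equation}
R=(F_b)_{21}\,e^{z(\xi+\vartheta)N\otimes M}\,e^{-2z\xi A_-\otimes A_+}\,
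e^{z(\xi-\vartheta)M\otimes N}\,F_b^{-1}.
\end{equation}
This includes the cases with $\vartheta=\pm\xi$ that are not reached by the
contractions of \cite{BHP}.

\medskip\noindent{\bf Type I$_+$} ($\alpha=\alpha_+\neq0$, $\alpha_-=0$,
$\xi=-\vartheta$). Choose $\kappa$ with $\kappa^2=\vartheta^2-\alpha\beta_-$,
extending the field if necessary. Put $t=(\vartheta-\kappa)/\alpha$, and
rename $N+tA_--(\beta_+/\alpha)M$ and $A_++tM$ as $N$ and $A_+$. The brackets
are unchanged, and in the new basis
\[
r+\kappa\eta=\alpha\,N\wedge A_++2\kappa\,(N\otimes M-A_+\otimes A_-).
\]
Thus $L=\diag(0,-2\kappa)$, $a=\alpha A_+$ and $c=0$. In $U_L$ define
\[
B_+=-\frac{\log(1-z\alpha A_+)}{z\alpha},\qquad B_-=e^{2z\kappa M}A_-,\qquad
M_\kappa=\frac{e^{2z\kappa M}-1}{2z\kappa}.
\]
After twisting by $F_a=e^{-z\alpha N\otimes B_+}$, the generators $M$ and
$B_+$ are primitive, and
\begin{equation}
\begin{gathered}
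\Delta N=1\otimes N+N\otimes e^{z\alpha B_+},\\
\Delta B_-=1\otimes B_-+B_-\otimes e^{z\alpha B_++2z\kappa M}
+z\alpha N\otimes M_\kappa e^{z\alpha B_+},\\
[N,B_+]=\frac{e^{z\alpha B_+}-1}{z\alpha},\qquad[N,B_-]=-B_-,\qquad
[B_-,B_+]=M_\kappa e^{z\alpha B_+},\\
R=e^{-z\alpha B_+\otimes N}\,e^{2z\kappa N\otimes M}\,
e^{-2z\kappa A_+\otimes A_-}\,e^{z\alpha N\otimes B_+}.
\end{gathered}
\end{equation}
For $\kappa=0$ this is the non-standard oscillator of \cite{BH}. For
$\kappa\ne0$, the generators $N$, $B_+$, $N+(2\kappa/\alpha)B_-$ and
$B_++(2\kappa/\alpha)M$ identify it with the double of the Jordanian Borel
algebra \cite{BuH,Og,Vl}. Type I$_-$ follows by the automorphism
$(N,A_\pm,M)\mapsto(-N,A_\mp,-M)$.

\section{Concluding remarks}

For one mode, every Lie bialgebra has a quantization with a universal
$R$--matrix, after at most a quadratic extension of the field. This fails for
two modes, even among coboundaries. Take
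$D=\diag(\lambda_1,-\lambda_1,\lambda_2,-\lambda_2)$ and
$r=\sum_i\xi_iA^i_+\wedge A^i_-$, so that $L=\diag(\xi_1,\xi_1,\xi_2,\xi_2)$.
By Proposition 2 and (\ref{ric}), quasitriangularity would require $LD^{-1}$
to have at most two eigenvalues. So no $R$--matrix exists when the four
numbers $\pm\xi_i/\lambda_i$ are distinct, although $U_L$ is still a
quantization.

We have constructed a quantization of each classical structure. We have not
classified all the Hopf algebras with a given first order, and we make no
uniqueness claim. When $D$ is singular, as for the extended Galilei algebra,
Propositions 3--5 remain valid, but Proposition 1 no longer describes all the
Lie bialgebras.

\appendix
\section*{Appendix A. Proof of Proposition 7}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The factor $e^{z\mu M\otimes M}$ is central and satisfies the last two
relations (\ref{qt}), so we take $\mu=0$. We write $A^{-T}=(A^{-1})^T$ and
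$\tilde P_j=E_1P_jE_1^{-1}$.

\medskip\noindent{\bf Matrix identities.} We have
\begin{gather}
KE=P^{-T}K,\qquad E^TK=KQ,\label{A1}\\
EQ-1=zWK,\qquad EP^{-1}-1=-zWK^T,\label{A2}\\
EDE^{-1}W=-WD^T,\qquad DWE^{-T}=-WE^{-T}D^T.\label{A3}
\end{gather}
Indeed, (\ref{A1}) follows from (\ref{adm}). The identities (\ref{A2}) are
checked by differentiation, using (\ref{LK}) and (\ref{A1}). The first
identity (\ref{A3}) follows from (\ref{i2}), and the second from the first by
transposition. Hence $E-P=-zWE^{-T}K^T$, and
\begin{equation}\label{A4}
\tilde P_2W_1=W_1P_2^{-T},\quad\tilde P_2W_1K=W_1KE_2,\quad
Q_1(E_2-P_2)=(E_2-P_2)E_1^{-1}.
\end{equation}
Denote the two blocks of $\Phi Z$ by $X_1'$ and $X_2'$. Then
\begin{equation}\label{A5}
X_1'=\tilde P_2X_1-zW_1KX_2,\qquad X_1'+E_1X_2'=E_2X_1+X_2=\sigma\Delta X .
\end{equation}

\medskip\noindent{\bf The map $\Phi$ preserves commutators.} It suffices to
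check this on $X_1$ and $\Delta X$. Both $\Delta X$ and $\sigma\Delta X$ have
commutator matrix $W(M_1+M_2)$. By (\ref{A2}) and (\ref{A4}),
\[
[X_1',(\sigma\Delta X)^T]=W_1(P_2^{-T}E_2^T-zKW_2)=W_1=[X_1,\Delta X^T].
\]
Finally,
\[
[X_1',X_1'^T]=\tilde P_2W_1\tilde P_2^T-z^2W_1KW_2K^TW_1 .
\]
By (\ref{i2}) and (\ref{A4}), the derivative of the first term with respect to
$M_2$ is $z^2pW_1P_2^{-T}SP_2^{-1}W_1$. By (\ref{A1}) and $K\omega K^T=pS$,
the subtracted term has the same derivative. So the difference keeps its value
$W_1$ at $M_2=0$. This proves $\Phi\bW\Phi^T=\bW$.

It follows that $\bW^{-1}\log\Phi$ is symmetric. So is $W^{-1}\tilde D$, and
therefore $G$ is symmetric. Each $W_i$ is $M_i$ times an invertible matrix. At
$M_1=0$ the first block row of $\Phi$ is $(P_2,0)$, so that of $\log\Phi$ is
$(zpM_2D,0)$. Hence the first block row of the bracket in (\ref{G}) is
divisible by $M_1$. In the same way the second is divisible by $M_2$. Thus $G$
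has no poles. By (\ref{LK}), $\frac12Z^TGZ=zX_1^TKX_2+O(z^2)$.

\medskip\noindent{\bf Reduction to linear algebra.} For $k=2,3$, let $\cV_k$
be the free module over $\FF[M_1,\dots,M_k][[z]]$ spanned by the entries of
$Z=(X_1,\dots,X_k)$. The commutator is a skew form on $\cV_k$, whose matrix
$\bW=\diag(W_i)$ has nonzero determinant. Let $\cQ_k$ consist of the elements
\[
\Theta=\sum_i\nu_iN_i+\tfrac12Z^T\Gamma Z,
\]
with $\Gamma$ symmetric and all coefficients in $z\FF[M_1,\dots,M_k][[z]]$. We
have
\begin{equation}\label{A6}
[\Theta,Z]=\bigl(\diag(\nu_i\tilde D_i)-\bW\Gamma\bigr)Z .
\end{equation}
In particular $R_0ZR_0^{-1}=\Phi Z$.

A derivation $Z\mapsto AZ$ sends $Z^T\Gamma Z$ to $Z^T(A^T\Gamma+\Gamma A)Z$,
and this matrix is again symmetric. So $\cQ_k$ is a Lie algebra, with no extra
central terms. Therefore $\exp\cQ_k$ is a group, on which the $\nu_i$ are
additive. By (\ref{cop}), $\Delta\otimes\id$ and $\id\otimes\Delta$ map
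$\cQ_2$ to $\cQ_3$. We shall use three facts.

\begin{itemize}
\item[(i)] By (\ref{A6}), an element of $\cQ_k$ or of $\exp\cQ_k$ is
determined by the $\nu_i$ and by its adjoint action on $\cV_k$.
\item[(ii)] Two such actions coincide if they preserve a nondegenerate
submodule and agree on it and on the quotient. Indeed, over the field of
fractions, the orthogonal complement is invariant and isomorphic to the
quotient.
\item[(iii)] Modulo the entries of $\Delta X$, we have
$[\Delta N,X_2]\equiv DX_2$ and $[\Delta N,X_1]\equiv E_1DE_1^{-1}X_1$. This
follows from $[\Delta N,X_2]=\tilde D_2X_2+\frac z2W_2E_1^TSX_1$ and
$X_1\equiv-E_1X_2$.
\end{itemize}
In each identity below the two sides have the same $\nu_i$, so we only compare
their actions.

\medskip\noindent{\bf The relation $R_0\Delta R_0^{-1}=\sigma\Delta$.} It is
trivial on $M$, and on $X$ it is (\ref{A5}). The elements
$R_0(\Delta N)R_0^{-1}$ and $\sigma\Delta N$ lie in $z^{-1}\cQ_2$, and both
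act on $\sigma\Delta X$ by $\tilde D(M_1+M_2)$. Work modulo $\sigma\Delta X$.
By (iii), the first acts on $X_2'$ by $D$, and the second acts on $X_1$ by
$D$. By (\ref{A4}),
\[
X_2'\equiv\bigl((E_2-P_2)E_1^{-1}-Q_1E_2\bigr)X_1=-Q_1P_2X_1 .
\]
Since $Q_1P_2$ is invertible and commutes with $D$, the two actions on the
quotient agree. Now (i) and (ii) give the relation on $N$.

It follows that $(\id\otimes\Delta)R_0$ and $(R_0)_{13}(R_0)_{12}$ act in the
same way on $X^{(3)}=X_1+E_1X_2+E_1E_2X_3$. So do $(\Delta\otimes\id)R_0$ and
$(R_0)_{13}(R_0)_{23}$.

\medskip\noindent{\bf The relation for $\id\otimes\Delta$.} Take the
nondegenerate submodule spanned by $X_1$ and $X_2+E_2X_3$. It is also spanned
by $X_1$ and $X^{(3)}$. The product $(R_0)_{13}(R_0)_{12}$ sends $X_1$ to
\[
\tilde P_2(\tilde P_3X_1-zW_1KX_3)-zW_1KX_2
=\tilde P_2\tilde P_3X_1-zW_1K(X_2+E_2X_3),
\]
where we used (\ref{A4}). This is $(\id\otimes\Delta)X_1'$, so the actions
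agree on the submodule.

On the quotient, the only term of the exponent of $(\id\otimes\Delta)R_0$ that
acts is $zqM\otimes\Delta N$. By (iii), it gives $X_3\mapsto Q_1X_3$. By
(\ref{Phi}), the product $(R_0)_{13}(R_0)_{12}$ does the same.

\medskip\noindent{\bf The relation for $\Delta\otimes\id$.} Take the
nondegenerate submodule spanned by $X_3$ and $X_1+E_1X_2$. It is also spanned
by $X_3$ and $X^{(3)}$. The product $(R_0)_{13}(R_0)_{23}$ sends $X_3$ to
\begin{multline*}
(E_3-P_3)E_2^{-1}X_2+Q_2\bigl((E_3-P_3)E_1^{-1}X_1+Q_1X_3\bigr)\\
=(E_3-P_3)(E_1E_2)^{-1}(X_1+E_1X_2)+Q_1Q_2X_3,
\end{multline*}
again by (\ref{A4}). This is $(\Delta\otimes\id)X_2'$. On the quotient, both
sides send $X_1$ to $\tilde P_3X_1$, by (iii) and (\ref{Phi}). This proves
(\ref{qt}).

\medskip\noindent{\bf The case $S=0$.} Now $L$ commutes with $D$. By
(\ref{adm}) and (\ref{A1}), $KWK^T=K^TWK=0$. Hence conjugation by the product
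(\ref{fact}) gives
\[
X_1\mapsto P_2X_1-zW_1KX_2,\qquad X_2\mapsto Q_1(X_2-zW_2K^TP_2X_1).
\]
By (\ref{A2}) and (\ref{A4}) this is $\Phi$, and (\ref{fact}) follows from
(i). \eop

\end{document}
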